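\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NP}{{\sf NP}}

\title{A short proof for the $k$-in-a-path problem in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiala, Kami\'nski, Lidick\'y and Paulusma proved that, for every fixed $k$, one can decide in
polynomial time whether $k$ given vertices of a claw-free graph lie on an induced path. We give a
short proof that uses neither a structure theorem for claw-free or quasi-line graphs nor the
three-in-a-tree algorithm. A single local rule deletes vertices until a line graph is left.
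\end{abstract}

\section{Introduction}\label{s-intro}

Asking for a subgraph to be induced often turns a tractable search problem into a hard one. A path
through a fixed number of prescribed vertices, called {\it terminals}, can be found in polynomial
time in any graph. This paper is about the induced version of that task, for a fixed integer $k$.

\medskip
\noindent
{\sc $k$-in-a-Path}\\
{\it Instance:} a graph $G$ and $k$ distinct terminals in $G$.\\
{\it Question:} do all the terminals lie on one induced path of $G$?

\medskip
\noindent
This problem is \NP-complete for $k=3$; see~\cite{Fe89,HH06}. Fiala, Kami\'nski, Lidick\'y and
Paulusma~\cite{FKLP} showed that it is polynomially solvable for every fixed $k$ if $G$ is
{\it claw-free}, that is, if no vertex of $G$ has three pairwise non-adjacent neighbors. Induced
trees in such graphs are paths, so their theorem also settles {\sc $k$-in-a-Tree} for this class.
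It applies as well to {\sc $k$-Induced Cycle}, which asks for an induced cycle through $k$
terminals, and to the next problem. Here paths are {\it mutually induced} if they are pairwise
vertex-disjoint and no edge joins two different ones.

\medskip
\noindent
{\sc $k$-Induced Disjoint Paths}\\
{\it Instance:} a graph $G$ and terminal pairs $(s_1,t_1),\ldots,(s_k,t_k)$.\\
{\it Question:} are there mutually induced paths $P_1,\ldots,P_k$, where $P_i$ has ends $s_i$
and $t_i$?

\medskip
\noindent
In general graphs, both of these problems are \NP-complete for $k=2$~\cite{Bi91}. If the paths only
have to be vertex-disjoint, we get the {\sc $k$-Disjoint Paths} problem, which was solved by
Robertson and Seymour.

\begin{theorem}[\cite{RS95}]\label{t-RS}
For every fixed $k$, {\sc $k$-Disjoint Paths} can be solved in $O(n^3)$ time on graphs with $n$
vertices.
\end{theorem}

\noindent
{\bf Motivation.}
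In line graphs, the induced problems above translate directly into {\sc Disjoint Paths}. The
difficulty is to get from claw-free graphs to line graphs, and the known routes are long.

The proof in~\cite{FKLP} starts with the cleaning procedure of~\cite{HKP12}, which relies on the
three-in-a-tree algorithm of Chudnovsky and Seymour~\cite{CS10}. It then passes to a quasi-line
graph, eliminates homogeneous cliques and homogeneous pairs of cliques, and invokes the structure
theorem for quasi-line graphs~\cite{CS05}, together with algorithms from~\cite{DHH96,KR08}.
Circular interval graphs are handled separately, and compositions of linear interval strips are
converted to line graphs. Golovach, Paulusma and van Leeuwen~\cite{GPV15} later proved that the
problems are even fixed-parameter tractable in $k$. They use an algorithmic form~\cite{HMVW11} of
the structure theorem for all claw-free graphs, and they call the algorithm of~\cite{FKLP} when the
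independence number is small. Both proofs end with Theorem~\ref{t-RS}. For three terminals, Bruhn
and Saito~\cite{BS12} characterized when the induced path exists.

\medskip
\noindent
{\bf Our Results and Paper Organization.}
We replace the passage to line graphs by one deletion rule. In Section~\ref{s-pre} we call a vertex
{\it redundant} if, roughly, every induced path through it can be rerouted inside its neighborhood
without gaining new neighbors. Section~\ref{s-main} states the theorem of~\cite{FKLP}, its ordered
version and the results for the two related problems. Section~\ref{s-proof} contains the algorithm
and the two lemmas on which it rests: redundant vertices may be deleted (Lemma~\ref{l-delete}), and
{\it a claw-free graph without redundant vertices is a line graph} (Lemma~\ref{l-line}).
Section~\ref{s-con} has some closing remarks. The only result we use without proof is
Theorem~\ref{t-RS}, and we apply it only after reaching a line graph.

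Several ingredients come from earlier work. Ordering the terminals, guessing the solution near
them, making terminals simplicial in Theorem~\ref{t-idp}, and aiming for a line graph are all ideas
from~\cite{FKLP}. Our rerouting step extends an exchange of two vertices of a diamond, which is used
there to remove vertices with a hole of length five in their neighborhood. Recognizing a line graph
from a cover by cliques goes back to Krausz~\cite{Kr43}. What is new, to the best of our knowledge,
is the deletion rule and Lemma~\ref{l-line}.

\section{Preliminaries}\label{s-pre}

Graphs are finite, simple and undirected. We write $N(u)$ for the set of neighbors of a vertex $u$,
put $N[u]=N(u)\cup\{u\}$, and write $G[U]$ for the subgraph of $G$ induced by $U$. A {\it clique} is
a set of pairwise adjacent vertices, and $u$ is {\it simplicial} if $N(u)$ is a clique. Vertices
called non-adjacent are understood to be distinct. A {\it claw} consists of a vertex, its
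{\it center}, and three pairwise non-adjacent neighbors of it, its {\it leaves}.

On an oriented path $P$, the vertices just before and just after $v$ are $v^-$ and $v^+$, and
$v\overrightarrow{P}w$ is the subpath from $v$ to $w$. A path may have only one vertex. Accordingly,
we allow a pair $(a,a)$ in an instance of {\sc Disjoint Paths}; it just forbids the other paths to
use $a$.

The {\it line graph} $L(H)$ of a graph $H$ has the edges of $H$ as vertices, two of them being
adjacent if they share an end. The next two observations are immediate from the definitions.

\begin{observation}\label{o-line}
Distinct edges $f_1,\ldots,f_m$ of $H$ form, in this order, an induced path of $L(H)$ if and only if
they are the consecutive edges of a path of $H$.
\end{observation}

\begin{observation}\label{o-claw}
If $x$ and $y$ are non-adjacent neighbors of a vertex $u$ in a claw-free graph, then
$N[u]\subseteq N[x]\cup N[y]$.
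\end{observation}

The following notion is the basis of our proof.

\begin{definition}\label{d-bypass}
Let $x$ and $y$ be non-adjacent neighbors of $u$. A {\it bypass} for $(x,u,y)$ is a path $Q$ from
$x$ to $y$ in $G[N(u)]$ such that
\[
N[w]\subseteq N[x]\cup N[y]\qquad\text{for every } w\in V(Q).
\]
The vertex $u$ is {\it redundant} if it is not simplicial and $(x,u,y)$ has a bypass for every two
non-adjacent neighbors $x,y$ of $u$.
\end{definition}

To test for a bypass, compute the set $W$ of all $w\in N(u)$ with $N[w]\subseteq N[x]\cup N[y]$, and
check whether $x$ and $y$ are in the same component of $G[W]$. This takes $O(n^2)$ time per triple
in an $n$-vertex graph, so all redundant vertices can be found in $O(n^5)$ time. Since the first and
the last edge of a bypass each form a triangle with $u$, we also have the following.

\begin{observation}\label{o-triangle}
If $(x,u,y)$ has a bypass, then each of $x$, $u$ and $y$ lies in a triangle. In particular, every
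redundant vertex lies in a triangle.
\end{observation}

\section{The Main Result}\label{s-main}

We reprove the following theorem.

\begin{theorem}[\cite{FKLP}]\label{t-main}
For every fixed $k$, {\sc $k$-in-a-Path} can be solved in polynomial time on claw-free graphs.
\end{theorem}

As in~\cite{FKLP}, we obtain it from a version with a prescribed order.

\medskip
\noindent
{\sc Ordered-$k$-in-a-Path}\\
{\it Instance:} a graph $G$ and a sequence $t_1,\ldots,t_k$ of distinct terminals.\\
{\it Question:} is there an induced path from $t_1$ to $t_k$ that visits $t_1,\ldots,t_k$ in this
order?

\begin{theorem}[\cite{FKLP}]\label{t-order}
For every fixed $k$, {\sc Ordered-$k$-in-a-Path} can be solved in polynomial time on claw-free
graphs.
\end{theorem}

An induced path through the terminals can be shortened until both its ends are terminals. Thus
Theorem~\ref{t-main} follows from Theorem~\ref{t-order} by trying all $k!$ orders. Cycles are
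handled in much the same way.

\begin{corollary}[\cite{FKLP}]\label{c-cycle}
For every fixed $k$, {\sc $k$-Induced Cycle} can be solved in polynomial time on claw-free graphs.
\end{corollary}

\begin{proof}
Check all triangles directly. To find a longer cycle, try every pair $a,b$ of non-adjacent neighbors
of the terminal $t_1$ as its two neighbors on the cycle. Delete $N[t_1]\setminus\{a,b\}$, and skip
the pair if this removes a terminal other than $t_1$. The cycle exists if and only if the remaining
graph has an induced path from $a$ to $b$ through all remaining terminals. We decide this by
applying Theorem~\ref{t-order} to every order of these at most $k+1$ vertices that starts with $a$
and ends with $b$.
\end{proof}

For mutually induced paths our method gives a single reduction, with no guessing.

\begin{theorem}\label{t-idp}
An instance of {\sc $k$-Induced Disjoint Paths} on a claw-free graph can be transformed, in time
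polynomial in the input size even when $k$ is not fixed, into an equivalent instance of
{\sc Disjoint Paths} with at most $k$ pairs.
\end{theorem}

Together with Theorem~\ref{t-RS}, this shows that the problem is fixed-parameter tractable on
claw-free graphs. That was first proved in~\cite{GPV15}, for a more general version in which
different paths may have common or adjacent ends. Theorem~\ref{t-idp} is not needed for
Theorem~\ref{t-main}, and we prove it at the end of the next section.

\section{The Proof of Theorem~\ref{t-order}}\label{s-proof}

By a {\it solution} we mean an induced path from $t_1$ to $t_k$ that visits the terminals in the
given order. We describe the algorithm first and prove its two lemmas afterwards. Steps~1 and~2 only
delete vertices, so the graph stays claw-free.

\medskip
\noindent\rule{\textwidth}{0.1mm}\\
{\sc The Algorithm and Proof of Theorem~\ref{t-order}}

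\medskip
\noindent
The input is a claw-free graph $G$ with $n$ vertices and terminals $t_1,\ldots,t_k$. The case $k=1$
is trivial, so let $k\geq 2$.

\medskip
\noindent
{\bf Step 1. Make sure that no terminal lies in a triangle.}\\
For each $i$, choose an independent set $S_i\subseteq N(t_i)$ of size at most two. Delete
$\bigcup_i (N(t_i)\setminus S_i)$, and discard the choice if a terminal is deleted. The at most
$n^{2k}$ choices give induced subgraphs of $G$ in which no terminal lies in a triangle. A solution
in one of them is a solution in $G$. Conversely, a solution $P$ in $G$ survives the choice
$S_i=N(t_i)\cap V(P)$. We run the remaining steps on each of these subgraphs, again called $G$, and
answer {\sc Yes} if one of them has a solution.

\medskip
\noindent
{\bf Step 2. Delete redundant vertices.}\\
While the current graph has a redundant vertex, delete one. By Observation~\ref{o-triangle} no
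terminal is deleted, and by Lemma~\ref{l-delete} the answer does not change. This takes $O(n^6)$
time.

\medskip
\noindent
{\bf Step 3. Solve the problem in the resulting line graph.}\\
By Lemma~\ref{l-line} we can compute a graph $H$ with $G=L(H)$. The terminals are now edges of $H$.
By Observation~\ref{o-line}, we have to decide whether some path of $H$ starts with the edge $t_1$,
ends with the edge $t_k$ and uses $t_1,\ldots,t_k$ in this order. For each of the $2^k$ ways of
naming the ends of these edges as $t_i=a_ib_i$, use Theorem~\ref{t-RS} to test for $k+1$
vertex-disjoint paths of $H$ joining the pairs
\[
(a_1,a_1),\ (b_1,a_2),\ (b_2,a_3),\ \ldots,\ (b_{k-1},a_k),\ (b_k,b_k).
\]
Adding the edges $t_1,\ldots,t_k$ to such paths gives a path of the required kind. Conversely,
removing these edges from a path of the required kind leaves such paths, for the naming in which
$a_i$ comes before $b_i$.

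\smallskip
\noindent\rule{\textwidth}{0.1mm}

\medskip
For fixed $k$ all steps take polynomial time. Hence the next two lemmas complete the proof.

\begin{lemma}\label{l-delete}
Suppose that no terminal of $G$ lies in a triangle, and let $u$ be a redundant vertex. Then $G$ has
a solution if and only if $G-u$ has one.
\end{lemma}

\begin{proof}
A solution in $G-u$ is a solution in $G$. For the converse, let $P$ be a solution that contains $u$.
By Observation~\ref{o-triangle}, $u$ is not a terminal, so it has two neighbors $x=u^-$ and $y=u^+$
on $P$. They are non-adjacent, so $(x,u,y)$ has a bypass $Q$. By the same observation, $x$ and $y$
are not terminals, so $x^-$ and $y^+$ exist.

Since $P$ is induced and $V(Q)\subseteq N(u)$, the path $Q$ meets $P$ only in $x$ and $y$. Moreover,
every $w\in V(Q)$ satisfies
\[
N[w]\cap V(P)\subseteq (N[x]\cup N[y])\cap V(P)=\{x^-,x,u,y,y^+\}.
\]
Let $R$ be a shortest path from $x^-$ to $y^+$ in $G[V(Q)\cup\{x^-,y^+\}]$. Then
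$t_1\overrightarrow{P}x^-\overrightarrow{R}y^+\overrightarrow{P}t_k$ is an induced path of $G-u$.
As none of $x,u,y$ is a terminal, it is a solution.
\end{proof}

\begin{lemma}\label{l-line}
Every claw-free graph $G$ without redundant vertices is a line graph. A graph $H$ with $G=L(H)$ can
be computed in polynomial time.
\end{lemma}

\begin{proof}
An isolated vertex of $G$ can be represented by an isolated edge of $H$, so assume that there is
none. We give each vertex $u$ two sets, called its {\it sides}. If $u$ is simplicial, its sides are
$N[u]$ and $\{u\}$. Otherwise, as $u$ is not redundant, we can fix non-adjacent neighbors $x,y$ of
$u$ such that $(x,u,y)$ has no bypass. The sides of $u$ are then
\[
N[u]\cap N[x]\qquad\text{and}\qquad N[u]\cap N[y].
\]

\noindent
{\it Claim 1.} The two sides of $u$ are cliques with union $N[u]$ and intersection $\{u\}$. A side
other than $\{u\}$ is a maximal clique of $G$.

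\medskip
\noindent
This is clear if $u$ is simplicial, so let $x,y$ be the pair fixed for $u$. The union is $N[u]$ by
Observation~\ref{o-claw}. If a vertex $w\neq u$ belonged to both sides, then $xwy$ would be a bypass
for $(x,u,y)$, by Observation~\ref{o-claw} applied to $w$. So the intersection is $\{u\}$. It follows
that two non-adjacent vertices of $N[u]\cap N[x]$ would both be non-adjacent to $y$, giving a claw
with center $u$. Thus $N[u]\cap N[x]$ is a clique. It is maximal because it includes every clique
that contains $u$ and $x$. The other side is symmetric, and Claim~1 follows.

\medskip
\noindent
{\it Claim 2.} If $K$ is a side of $u$ and $v\in K\setminus\{u\}$, then $K$ is a side of $v$.

\medskip
\noindent
By Claim~1, $K$ is a maximal clique, and $K\subseteq N[v]$. If $v$ is simplicial, this gives
$K=N[v]$. Otherwise let $x,y$ be the pair fixed for $v$. By Claim~1, each neighbor of $v$ lies in
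exactly one of $N[x]$ and $N[y]$, say $u\in N[x]\setminus N[y]$. If $K\subseteq N[x]$, then by
maximality $K$ equals the side $N[v]\cap N[x]$ of $v$, and we are done.

So suppose that there is a vertex $w\in K\setminus N[x]$. Then $w$ is a neighbor of both $u$ and
$v$, and $w\in N[y]$. We have $u\neq x$ because $w\notin N[x]$, and $w\neq y$ because
$u\notin N[y]$. Hence $xuwy$ is a path in $G[N(v)]$. We show that it is a bypass for $(x,v,y)$.

The neighbor $x$ of $u$ is not in $K$, since it is not adjacent to $w$. So $x$ lies in the other side
$K'$ of $u$. As $K'$ is a clique, $K'\subseteq N[x]$. Observation~\ref{o-claw}, applied to $v$, now
gives
\[
N[u]=K\cup K'\subseteq N[v]\cup N[x]\subseteq N[x]\cup N[y].
\]
Since $u$ and $y$ are non-adjacent neighbors of $w$, the same observation gives
\[
N[w]\subseteq N[u]\cup N[y]\subseteq N[x]\cup N[y].
\]
Thus $xuwy$ is a bypass for $(x,v,y)$. This contradicts the choice of $x$ and $y$, and proves
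Claim~2.

\medskip
Let $H$ have one vertex for each set that occurs as a side. For each $u\in V(G)$, let $H$ have an
edge $e_u$ joining the two sides of $u$. These two sides are distinct and their intersection is
$\{u\}$, so $H$ has no loops or parallel edges. Now let $u\neq v$. If $e_u$ and $e_v$ share an end,
then this end is a clique containing $u$ and $v$, so $u$ and $v$ are adjacent. Conversely, if $u$
and $v$ are adjacent, then $v$ lies in a side of $u$, and by Claim~2 this side is a common end of
$e_u$ and $e_v$. Hence $u\mapsto e_u$ is an isomorphism from $G$ to $L(H)$. The sides, and therefore
$H$, can be computed with the bypass test of Section~\ref{s-pre}.
\end{proof}

Theorems~\ref{t-order} and~\ref{t-main} are now proved. We turn to mutually induced paths.

\begin{proof}[Proof of Theorem~\ref{t-idp}]
We may require each $P_i$ to be an induced path. If two terminals from different pairs are equal or
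adjacent, the answer is {\sc No}. If $s_i$ and $t_i$ are equal or adjacent, then $P_i$ has no other
vertex, so we drop this pair and delete $N[s_i]\cup N[t_i]$. The terminals are now pairwise
non-adjacent.

For each terminal $s$ in turn, add all missing edges inside $N(s)$; this is the local completion of
Ryj\'a\v{c}ek~\cite{Ry97}. The answer does not change, because in both the old and the new graph
the required paths together contain only one vertex of $N(s)$. No claw is created either. Indeed, a
new claw with center $c$ and leaves $a,b,d$ would contain a new edge, say $ca$. Then $a,c\in N(s)$
and $b,d\notin N[s]$, so $c$ would have been the center of a claw with leaves $s,b,d$ before. No new
edge is incident with a terminal, so in the end all terminals are simplicial.

Next, delete redundant vertices one at a time. The terminals stay simplicial and are therefore
kept. Suppose that a redundant vertex $u$ lies on $P_i$, between $x$ and $y$, and let $Q$ be a
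bypass for $(x,u,y)$. The other paths avoid $N[x]\cup N[y]$, so they contain no vertex of $Q$ and
no neighbor of one. Hence $P_i$ can be replaced by a shortest path from $s_i$ to $t_i$ in
$G[(V(P_i)\setminus\{u\})\cup V(Q)]$, and deleting $u$ does not change the answer.

If a terminal is now isolated, the answer is {\sc No}. Otherwise let $H$ be the graph built in the
proof of Lemma~\ref{l-line}. For each terminal $s$, the side $\{s\}$ is a vertex of $H$ whose only
edge is $e_s$. Two paths of $H$ with at least one edge each are vertex-disjoint exactly when their
edge sets give mutually induced paths of $L(H)$. So, by Observation~\ref{o-line}, the required paths
exist if and only if $H$ has vertex-disjoint paths joining the pairs $(\{s_i\},\{t_i\})$.
\end{proof}

\section{Conclusions and Further Research}\label{s-con}

For {\sc $k$-in-a-Path}, {\sc $k$-Induced Cycle} and {\sc $k$-Induced Disjoint Paths}, one local
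deletion rule is enough to pass from claw-free graphs to line graphs. The use of {\sc Disjoint
Paths} in the last step cannot be avoided in Theorem~\ref{t-order}, since that theorem contains the
problem as a special case. To see this, take a graph $H$ with $k$ pairs $(a_i,b_i)$ on $2k$ distinct
vertices. Add a pendant edge at $a_1$, a new path of length two from $b_i$ to $a_{i+1}$ for each
$i<k$, and a pendant edge at $b_k$. With the $2k$ new edges as terminals, in the order listed, the
line graph has a solution exactly when $H$ has the $k$ disjoint paths.

Our algorithm for {\sc $k$-in-a-Path} tries up to $n^{2k}$ choices in Step~1, so it does not recover
the fixed-parameter tractability of this problem shown in~\cite{GPV15}. It would be interesting to
know whether local rules at the terminals can replace that step. Together with
Lemma~\ref{l-line}, such rules would give an elementary reduction for the parameterized problem too.

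\end{document}
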